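\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\def\epsilon{\varepsilon}
\renewcommand{\hat}{\widehat}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\TV}{TV}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\title{Tight Bounds for Computing Game-theoretic Equilibria\\ from Best Response Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider an $m\times n$ bimatrix game with unknown payoffs in $[0,1]$, in which we may name a mixed strategy of one player and be told a best response of the other. Goldberg and Marmolejo-Coss\'io showed that polynomially many such queries yield an $\epsilon$-well-supported Nash equilibrium when $\min(m,n)$ is constant. We prove that the query complexity is $\Theta(mn\log(1/\epsilon))$ whenever $m,n\ge C$ and $\epsilon\le(mn)^{-C}$, for an absolute constant $C$. The upper bound, $O(mn\log(mn/\epsilon))$, is deterministic, tolerates adversarial tie-breaking, and needs no restriction on the parameters. The lower bound holds for randomised algorithms that are shown every best response.

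We also improve their bounds for learning a partition of the $m$-simplex into $n$ convex regions, to $O(n^{\lfloor m/2\rfloor+3}\log(n/\epsilon))$ queries for constant $m$ and $O(m^{n+2}\log(m/\epsilon))$ for constant $n$. These exponents are optimal up to additive constants. Finally, we extend the equilibrium algorithm to games with many players.
\end{abstract}

\paragraph{Keywords:} Query complexity, equilibrium computation, cutting planes, information complexity

\section{Introduction}

Choices are often easier to observe than the payoffs behind them. It is therefore natural to ask how much of the players' behaviour one must see in order to find an equilibrium. Goldberg and Marmolejo-Coss\'io \cite{GM} made this question precise with \emph{best response queries}: an algorithm presents one player with a mixed strategy of the opponent, and learns a pure strategy that is optimal against it. The goal is an $\epsilon$-well-supported Nash equilibrium ($\epsilon$-WSNE), a profile in which every strategy in use is within $\epsilon$ of optimal.

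Their main result is that $O(m^{n^2}\log^{n^2}(m/\epsilon))$ queries suffice for an $m\times n$ game when $n$ is constant. They also prove a lower bound of $\Omega(\log(1/\epsilon))$. Their algorithm learns, up to a small distance, how each simplex of mixed strategies is divided into best response regions. Such an approximate description of a convex partition is called an \emph{$\epsilon$-close labelling}.

We show that the correct bound is $\Theta(mn\log(1/\epsilon))$, once both players have a large enough constant number of strategies and $\epsilon$ is polynomially small. Thus finding one equilibrium costs as many queries, up to a constant factor, as there are bits in a description of the whole game to accuracy $\epsilon$.

\subsection{Further details}

We begin with partitions. Theorem~\ref{thm:label} gives a single algorithm that computes an $\epsilon$-close labelling of any partition of the $m$-simplex into $n$ convex polytopes. For constant $m$ it uses $O(n^{\lfloor m/2\rfloor+3}\log(n/\epsilon))$ queries, against $O(n^{m^2}\log^m(n/\epsilon))$ in \cite{GM}. For constant $n$ it uses $O(m^{n+2}\log(m/\epsilon))$, against $O(m^{k}\log^{k}(m/\epsilon))$ with $k=\binom n2$. These are improvements for every fixed $m\ge3$ and every fixed $n\ge4$, respectively. Proposition~\ref{prop:label} shows that labellings require exponentially many queries in $\min(m,n)$, so they cannot give a polynomial bound for general games.

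For games we therefore search the space of payoff matrices instead. Theorem~\ref{thm:upper} finds an $\epsilon$-WSNE of any $m\times n$ game with at most $23mn\ln(8mn/\epsilon)$ queries. For $n$ players with $k$ actions each, the same method uses $O(n^2k^n\log(k^n/\epsilon))$ queries (Theorem~\ref{thm:multi}), against $O(n(nk/\epsilon)^{nk})$ in \cite{GM}.

Our main contribution is the lower bound of $\Omega(mn\log(1/\epsilon))$ in Theorem~\ref{thm:lower}. We hide $\Omega(mn)$ pointers in one payoff matrix. A pointer $z$ is stored as a triple $(a,b,ab+\delta z)$, where $a,b$ are random and $\delta$ is a fixed power of $\epsilon$. The payoff matrices consistent with a sequence of answers form a convex set. A convex set cannot follow the curved surface $c=ab$ closely enough to reveal $z$ unless it also reveals $\Omega(\log(1/\delta))$ bits of $(a,b)$. We then build a game whose equilibria cannot be located without being sensitive to a constant fraction of the pointers.

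\subsection{Related Work}

The upper bound for games adapts two earlier ideas. Bei, Chen and Zhang \cite{BCZ} find an equilibrium of an unknown game by running the ellipsoid method on the space of games and proposing equilibria of the current guess. The number of trials is polynomial in the bit length of the game. Their oracle either confirms a proposal or names a profitable deviation, a distinction that a single best response does not reveal. Gollapudi et al.\ \cite{GGK} learn a linear objective from optimal actions by cutting near the centroid of a slightly enlarged knowledge set. Alanqary et al.\ \cite{ABWB} apply such cutting planes to recommend correlated play with low regret in unknown games. Theorem~\ref{thm:upper} combines these ideas with a stopping rule that certifies an $\epsilon$-WSNE for arbitrary real payoffs.

Best response regions have also been studied in Stackelberg games. Peng et al.\ \cite{PSTZ} and Bacchiocchi et al.\ \cite{BBCMG} learn them for payoffs of bounded bit length, with polynomially many queries when $m$ or $n$ is fixed, and \cite{PSTZ} gives an exponential lower bound for finding an optimal commitment. We borrow from this literature the idea of testing a candidate region at its vertices. Our partitions need not be rational or come from a game.

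Apart from the bound in \cite{GM}, the closest lower bound is that of G\"o\"os and Rubinstein \cite{GR}, building on Babichenko and Rubinstein \cite{BR}. They show that approximate equilibria of $n\times n$ games need $n^{2-o(1)}$ bits of communication for a small constant $\epsilon$. A single best response takes $\lceil\log n\rceil$ bits to communicate, so this implies a bound of $n^{2-o(1)}$ queries. That bound does not grow as $\epsilon$ decreases, and the simulation is too costly for an oracle that lists all best responses.

We follow the route of those papers, from a search problem through a fixed point problem to a game, and use several known devices along the way. Deleting a matching edge to create two indistinguishable solutions goes back to Raz and Wigderson \cite{RW}; see also critical block sensitivity \cite{HN,GP}. The conditioning in Lemma~\ref{lem:insens} is the direct sum argument of \cite{BJKS,BBCR}, and its truncation of likelihood ratios is in the spirit of \cite{BW}. Hard planar fixed point problems appear in \cite{HPV,CD}. Simulating gates by strategies, balancing them by a matching pennies game, and averaging over nearby points come from \cite{DGP,CDT}. To our knowledge, the bilinear encoding and its analysis against convex sets are new. So is the embedding of $\Omega(mn)$ encoded pointers in a game where each query reveals only $O(1)$ bits.

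\section{Preliminaries and Notation}

As in \cite{GM}, let $\Delta^m=\{x\in\R^m : x_i\ge0,\ \sum_ix_i\le1\}$, and put $x_0=1-\sum_{i\ge1}x_i$. We assume $0<\epsilon\le1/2$ and write $\log$ for the logarithm to base 2. Only queries are counted; computation between them is free.

\begin{definition}[Polytope Partitions and Labellings \cite{GM}]
An \emph{$(m,n)$-polytope partition} is a family of convex polytopes $P_1,\dots,P_n$ with union $\Delta^m$, any two of which are equal or have disjoint relative interiors. On a query $x$, an \emph{adversarial} oracle returns any label $i$ with $x\in P_i$, and the \emph{lexicographic} oracle returns the least one. Let $\hat P_i$ be the convex hull of the queried points that received label $i$. These hulls form an \emph{$\epsilon$-close labelling} if each point of $\Delta^m$ is within Euclidean distance $\epsilon$ of $\bigcup_i\hat P_i$.
\end{definition}

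With an adversarial oracle we follow \cite{GM} in allowing two labels to be merged when their polytopes are known to be equal. In an \emph{upper envelope} partition, $P_i$ is the set where the $i$-th of $n$ affine functions is largest.

Both of our algorithms use Gr\"unbaum's theorem \cite{Gru}: if a hyperplane passes through the centroid of a convex body, then each of its closed halfspaces contains at most a fraction $1-1/e$ of the volume. We also need a standard variant for cuts that narrowly miss the centroid (compare \cite{GGK}).

\begin{lemma}\label{lem:cut}
Let $W\subset\R^d$ be a convex body with centroid $g$. Let $\ell$ be an affine function with $\ell(g)\le0$ and $\max_W\ell\ge\epsilon$. Then $W'=\{w\in W:\ell(w)\ge-\epsilon/(4d)\}$ has volume at most $\frac56\vol(W)$.
\end{lemma}

\begin{proof}
Take $v\in W$ with $\ell(v)\ge\epsilon$. The map $w\mapsto(4dw+v)/(4d+1)$ sends $W'$ into $W\cap\{\ell\ge0\}\subseteq W\cap\{\ell\ge\ell(g)\}$. By Gr\"unbaum's theorem,
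\[
\vol(W')\le\left(1+\tfrac1{4d}\right)^d(1-1/e)\vol(W)\le e^{1/4}(1-1/e)\vol(W)\le\tfrac56\vol(W).\qedhere
\]
\end{proof}

\section{Pairwise Separation Search for Polytope Partitions}

Two distinct polytopes of a partition are weakly separated by a hyperplane. Our algorithm keeps a guess for each of these hyperplanes. In each phase it either completes a labelling or finds a point that some guess places on the wrong side by a definite margin.

\subsection{Necessary Machinery}

Identify an affine function on $\Delta^m$ with the vector of its $m+1$ values at the vertices. Call it \emph{normalised} if this vector has maximum norm 1. Set $\gamma=\epsilon/(8mn^2)$. A \emph{mistake} of a function $h$ is a pair $(x,s)\in\Delta^m\times\{-1,1\}$ with $s\,h(x)\le-\gamma$.

\begin{lemma}\label{lem:learner}
There is a learner that maintains a normalised function, updates it whenever it is given a mistake, and gives up after at most $O(m^2\log(2/\gamma))$ mistakes. It gives up only if no nonzero affine $h^*$ satisfies $s\,h^*(x)\ge0$ for all the pairs $(x,s)$ it was given.
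\end{lemma}

\begin{proof}
The normalised functions form the $2(m+1)$ facets of $[-1,1]^{m+1}$, which we try in turn. Start with $W$ equal to the current facet, and always propose the centroid of $W$. On a mistake $(x,s)$, retain only those $h\in W$ with $s\,h(x)\ge-\gamma$. If $h\mapsto s\,h(x)$ is constant on the facet, then it equals $-1$ and $W$ becomes empty. Otherwise Gr\"unbaum's theorem shows that the $m$-dimensional volume of $W$ is multiplied by at most $1-1/e$. Move to the next facet when this volume falls below $\gamma^m$, which takes $O(m\log(2/\gamma))$ mistakes. Give up when no facet remains.

If $h^*$ exists, normalise it and consider a facet containing it. The functions on that facet within $\gamma$ of $h^*$ in maximum norm are never removed. They have volume at least $\gamma^m$, so the facet is never abandoned.
\end{proof}

\begin{lemma}\label{lem:margin}
Given $x^\circ\in\Delta^m$ and at most $\binom n2$ normalised functions, there is a point $x\in\Delta^m$ with $\|x-x^\circ\|_2\le\epsilon$ at which all of them have absolute value at least $\gamma$.
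\end{lemma}

\begin{proof}
Draw $x$ uniformly from the simplex $\Delta'=(1-\frac\epsilon2)x^\circ+\frac\epsilon2\Delta^m$, which contains $x^\circ$ and has diameter less than $\epsilon$. Fix a normalised $h$. Some vertex $v$ of $\Delta'$ has $|h(v)|\ge\epsilon/4$. This follows from convexity if $|h(x^\circ)|\ge\epsilon/4$; otherwise take the image of a vertex of $\Delta^m$ where $|h|=1$.

Write $x=(1-t)v+tx'$ with $x'$ on the facet opposite $v$. Given $x'$, the variable $t$ has density $mt^{m-1}\le m$, and $h(x)$ is affine in $t$. If $|h(x)|<\gamma$ for some $t\in[0,1]$, the slope has absolute value at least $\epsilon/4-\gamma\ge\epsilon/8$. Hence $\Pr[|h(x)|<\gamma]\le16m\gamma/\epsilon=2/n^2$. A union bound finishes the proof.
\end{proof}

\subsection{Specification and Query Usage}

Run one learner for each pair $i<j$. Call its current function $h_{ij}$, and put $h_{ji}=-h_{ij}$. A point with label $i$ and $h_{ij}(x)\le-\gamma$ is a mistake for the pair $\{i,j\}$, with sign $+1$ if $i<j$ and $-1$ otherwise.

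\paragraph{Algorithm 1 (Pairwise Separation Search).} Repeat the following phase.
\begin{enumerate}
\item Query every vertex of each polytope $H_i=\{x\in\Delta^m:h_{ij}(x)\ge\gamma\text{ for all }j\ne i\}$. If a vertex of $H_i$ receives a label $j\ne i$, it is a mistake for $\{i,j\}$; go to step 4.
\item If the current labelling is $\epsilon$-close, return it.
\item Query a point $x\notin\bigcup_i\hat P_i$ with $|h_{ij}(x)|\ge\gamma$ for all pairs. It is a mistake for some pair.
\item Give the mistake to the learner for its pair $\{i,j\}$. If that learner gives up, merge $j$ into $i$ and discard the learners involving $j$.
\end{enumerate}

\begin{theorem}\label{thm:label}
For any $(m,n)$-polytope partition and any adversarial oracle, Algorithm 1 computes an $\epsilon$-close labelling with
\[
O\left(m^2n^3\binom{n+\lfloor m/2\rfloor}{n}\log\frac{mn}{\epsilon}\right)
\]
queries. With the lexicographic oracle it merges no labels.
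\end{theorem}

\begin{proof}
When step 3 is reached, $H_i\subseteq\hat P_i$ for all $i$, and some $x^\circ$ is farther than $\epsilon$ from all the hulls. Lemma~\ref{lem:margin} supplies the required $x$. If $x$ receives label $i$, then $x\notin H_i$ gives some $j$ with $h_{ij}(x)<\gamma$, and so $h_{ij}(x)\le-\gamma$. Thus every phase but the last yields a mistake.

If $P_i\ne P_j$, a nonzero affine function is nonnegative on $P_i$ and nonpositive on $P_j$. By Lemma~\ref{lem:learner}, only equal polytopes are merged. If $P_i=P_j$ with $i<j$, the lexicographic oracle never returns $j$. The constant function 1 then serves as $h^*$, and no merge occurs.

There are $O(n^2m^2\log(2/\gamma))$ phases. Each $H_i$ is defined by at most $m+n$ inequalities, so if it has dimension $d$ then it has at most $d+n$ facets. By the upper bound theorem \cite{McM}, a $d$-polytope with at most $d+n$ facets has at most
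$\binom{n+\lfloor d/2\rfloor}{n}+\binom{n+\lceil d/2\rceil-1}{n}$
vertices. A phase therefore makes at most $2n\binom{n+\lfloor m/2\rfloor}{n}+1$ queries.
\end{proof}

\subsection{The Limits of Labellings}

\begin{proposition}\label{prop:label}
Let $k=\min(n,m+1)\ge2$ and $g=\lfloor(m+1)/k\rfloor$. There is an upper envelope $(m,n)$-partition for which every $\epsilon$-close labelling with $\epsilon<1/(8k^2\sqrt m)$ needs at least $g(g+1)^{k-1}$ queries. For constant $m\ge2$, there are also upper envelope partitions that need $\Omega(n^{\lfloor m/2\rfloor})$ queries once $\epsilon$ is small enough in terms of $n$.
\end{proposition}

The first bound is at least $2^{k-1}$, and is $\Omega(m^n)$ for constant $n$.\footnote{For $n=2$ this exceeds the bound stated in the arXiv version of \cite{GM}. The proof there counts $\binom mj$ faces of dimension $j=\binom n2$, whereas $\Delta^m$ has $\binom{m+1}{j+1}$. Its exponent of $m$ should thus be larger by one.}

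\begin{proof}
Split $\{0,\dots,m\}$ into groups $G_1,\dots,G_k$ of size at least $g$. Let $P_l$ be the set where $x(G_l)=\sum_{i\in G_l}x_i$ is largest, and leave any further regions empty. Consider the sets $T$ that contain exactly one element of $G_1$ and at most one element of each other group. There are at least $g(g+1)^{k-1}$ of them. Define
\[
f_T(x)=\sum_{i\notin T}x_i+\sum_{l:\,T\cap G_l\ne\emptyset}\big(x(G_1)-x(G_l)\big).
\]
Every summand is nonnegative on $P_1$. If $i\in T\setminus T'$ and $x\in P_1$, then $f_T(x)\ge x(G_1)-x_i\ge1/k-x_i$ and $f_{T'}(x)\ge x_i$. So the sets $P_1\cap\{f_T<1/(2k)\}$ are pairwise disjoint. We show that each contains a queried point.

Put $\eta=1/(4k^2)$. Mix the uniform distribution on $T$, with weight $1-\eta$, and the point mass on $T\cap G_1$, with weight $\eta$. At this point $f_T\le k\eta$, and $x(G_1)-x(G_l)\ge\eta$ for all $l>1$. Some labelled point $y$ is within $\epsilon$ of it, so their coordinates $0,\dots,m$ differ in total by at most $2\sqrt m\,\epsilon<\eta$. Hence $y$ lies only in $P_1$, and $y\in\hat P_1$. The coefficients of $f_T$ have absolute value at most $k$, so $f_T(y)<2k\eta=1/(2k)$. One of the queried points spanning $\hat P_1$ must satisfy the same inequality.

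For the second claim, let $P_1$ be a dual cyclic polytope inside $\Delta^m$, with $n-1$ facets and $\Omega(n^{\lfloor m/2\rfloor})$ vertices. It is a region of the upper envelope of 0 and its facet functions. Cut off pairwise disjoint caps around its vertices by open halfspaces. For small $\epsilon$, each cap contains an $\epsilon$-ball in the interior of $P_1$. It therefore meets $\hat P_1$ and contains a queried point.
\end{proof}

\section{Games and Best Responses}

Let $A,B\in[0,1]^{m\times n}$ be the payoff matrices of the row and column players. From now on, mixed strategies are probability vectors $x\in\R^m$ and $y\in\R^n$.

\begin{definition}[Approximate Equilibria]
The \emph{shortfall} of row $i$ against $y$ is $\max_{i'}(Ay)_{i'}-(Ay)_i$, and that of column $j$ against $x$ is $\max_{j'}(x^TB)_{j'}-(x^TB)_j$. The profile $(x,y)$ is an \emph{$\epsilon$-WSNE} if every strategy of positive probability has shortfall at most $\epsilon$. It is an \emph{$\epsilon$-NE} if each player's expected shortfall is at most $\epsilon$.
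\end{definition}

\begin{definition}[Best Response Oracles \cite{GM}]
A query names a mixed strategy of one player. The \emph{strong} oracle returns the set of all the opponent's strategies with shortfall zero. An \emph{adversarial} oracle returns an arbitrary member of this set.
\end{definition}

Every $\epsilon$-WSNE is an $\epsilon$-NE. We prove the upper bound for the harder goal and the weaker oracle, and the lower bound for the easier goal and the stronger oracle.

\paragraph{Algorithm 2 (Centroid Equilibrium Search).} Put $d=mn$ and $\rho=\epsilon/(8d)$. Start with $W_R=W_C=[0,1]^{m\times n}$ and repeat the following round.
\begin{enumerate}
\item Let $\hat A,\hat B$ be the centroids of $W_R,W_C$. Let $(x,y)$ be an exact Nash equilibrium of $(\hat A,\hat B)$.
\item Query a best response $i^*$ to $y$ and a best response $j^*$ to $x$.
\item For each $i$ in the support of $x$, form the linear function $A'\mapsto(A'y)_{i^*}-(A'y)_i$ on $W_R$. For each $j$ in the support of $y$, form $B'\mapsto(x^TB')_{j^*}-(x^TB')_j$ on $W_C$.
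\item If all these functions are at most $\epsilon$ throughout their domains, return $(x,y)$. Otherwise choose one, $\ell$, that exceeds $\epsilon$ somewhere, and intersect its domain with $\{\ell\ge-2\rho\}$.
\end{enumerate}

\begin{theorem}\label{thm:upper}
For every $m\times n$ game and every adversarial oracle, Algorithm 2 returns an $\epsilon$-WSNE after at most $23mn\ln(8mn/\epsilon)$ queries.
\end{theorem}

\begin{proof}
At the true payoff matrix, each function in step 3 equals the shortfall of its strategy and is thus nonnegative. Changing every entry by at most $\rho$ changes the function by at most $2\rho$. Hence $W_R$ always contains every matrix in $[0,1]^{m\times n}$ that is entrywise within $\rho$ of $A$. In particular $A\in W_R$ and $\vol(W_R)\ge\rho^d$. The same holds for $B$ and $W_C$. It follows that a returned profile is an $\epsilon$-WSNE.

Each function in step 3 is nonpositive at the centroid of its domain, because $(x,y)$ is an equilibrium of $(\hat A,\hat B)$. By Lemma~\ref{lem:cut}, a cut multiplies the volume by at most $5/6$. So each body is cut at most $d\ln(1/\rho)/\ln(6/5)\le5.5\,d\ln(8d/\epsilon)$ times. There are at most $11d\ln(8d/\epsilon)+1$ rounds, of two queries each.
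\end{proof}

\section{A Tight Lower Bound}

\begin{theorem}\label{thm:lower}
There are absolute constants $c,C>0$ with the following property. Let $m,n\ge C$ and $\epsilon\le(mn)^{-C}$. Suppose that on every $m\times n$ game, a randomised algorithm makes at most $T$ strong best response queries and returns an $\epsilon$-NE with probability at least $2/3$. Then $T\ge c\,mn\log(1/\epsilon)$.
\end{theorem}

The proof starts from the problem of finding the pigeon left over when $N+1$ pigeons are matched to $N$ holes. Section~\ref{sec:hide} encodes the matching so that this is hard for any procedure whose outcomes correspond to convex sets. Section~\ref{sec:field} turns the matching into a planar vector field. Sections~\ref{sec:circuit} and~\ref{sec:game} turn the field into a circuit and then a game.

\subsection{Hiding a Matching from Convex Sets}\label{sec:hide}

Let $N\ge2$. The pigeons are $u\in\{0,\dots,N\}$, the holes are $v\in\{0,\dots,N-1\}$, and $E$ is the disjoint union of these sets. A matching $M$ of pigeons to holes is \emph{full} if it has $N$ edges; its unmatched pigeon is then denoted $u^*(M)$. For any matching $M$ and $e\in E$, let $\pi(e)$ be the partner of $e$, or $N$ if $e$ is unmatched.

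\begin{definition}[Bilinear Encoding]
Fix $0<\delta<1$ and let $\W=([0,2]^3)^E$. The distribution $\D_M$ on $\W$ is that of $w=(a_e,b_e,c_e)_{e\in E}$, where all $a_e,b_e$ are independent and uniform on $[0,1]$, and
\[
c_e=a_eb_e+\delta\,\pi(e)/N.
\]
\end{definition}

Deleting an edge changes two triples. The next lemma says that a single convex set barely notices such a change.

\begin{lemma}\label{lem:erode}
Let $(a_1,b_1,a_2,b_2)$ be uniform on $[0,1]^4$. For $z\in[0,1]^2$, put $\omega_z=(a_e,b_e,a_eb_e+\delta z_e)_{e=1,2}$. For every convex Borel set $K\subseteq\R^6$ and all $z,z'\in[0,1]^2$,
\[
\Pr[\omega_{z'}\in K]\ge\Pr[\omega_z\in K]-8\sqrt\delta.
\]
\end{lemma}

\begin{proof}
Let $S\subseteq[0,1]^4$ be the set where $\omega_z\in K$, and put $r=\sqrt\delta$. Since $\omega_z$ is affine in each variable separately, every axis-parallel line meets $S$ in an interval. Intersect the two translates of $S$ by $\pm r$ along one axis. The result is a subset of $S$ with the same interval property, and its volume is smaller by at most $2r$. Do this for the four axes in turn. We obtain $S'\subseteq S$, with $\vol(S')\ge\vol(S)-8r$, such that $S'+\{-r,r\}^4\subseteq S$.

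Fix a point of $S'$. The images of its 16 shifts under $\omega_z$ lie in $K$ and form a product $Q_1\times Q_2$, where each $Q_e\subset\R^3$ has four points. In $Q_e$, the images of the shifts $(r,r)$ and $(-r,-r)$ have midpoint $(a_e,b_e,a_eb_e+\delta z_e+\delta)$. The other two have midpoint $(a_e,b_e,a_eb_e+\delta z_e-\delta)$. Thus the convex hull of $Q_e$ contains $(a_e,b_e,a_eb_e+\delta z'_e)$. The convex hull of a product is the product of the convex hulls, so $\omega_{z'}\in K$.
\end{proof}

Call a function $\tau$ on $\W$ a \emph{convex summary of $\kappa$ bits} if it takes at most $2^\kappa$ values and each of its fibres is a convex Borel set. We write $\TV$ for total variation distance and $I$ for mutual information.

\begin{lemma}\label{lem:insens}
Let $\tau$ be a convex summary of $\kappa$ bits. Let $M$ be a full matching, and let $M_i$ be $M$ with its $i$-th edge deleted. Then
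\[
\frac1N\sum_{i=1}^N\TV\big(\tau(\D_M),\tau(\D_{M_i})\big)\le8\delta^{1/4}+\frac{4(2\kappa/N+1)}{\log(1/\delta)}.
\]
\end{lemma}

\begin{proof}
Let $\alpha_i\in[0,1]^2$ consist of the variables $a_e$ at the ends of edge $i$, and let $\beta_i$ consist of the corresponding $b_e$. Let $U$ be the pair $(a_e,b_e)$ of the unmatched pigeon. Define
\[
Z_i=(\alpha_{<i},\beta_{>i},U),\qquad I_i=I(\alpha_i,\beta_i;\tau\mid Z_i),
\]
where $\tau$ is evaluated at $w\sim\D_M$. By the chain rule and the independence of all the $a_e,b_e$,
\[
I_i=I(\alpha_i;\tau\mid Z_i)+I(\beta_i;\tau\mid Z_i,\alpha_i)
\le I(\alpha_i;\tau\mid\alpha_{<i},\beta,U)+I(\beta_i;\tau\mid\alpha,\beta_{>i},U).
\]
Summing and using the chain rule again gives
\begin{equation}\label{eq:info}
\sum_iI_i\le I(\alpha;\tau\mid\beta,U)+I(\beta;\tau\mid\alpha,U)\le2\kappa.
\end{equation}

Now fix $i$ and a value of $Z_i$. In every triple outside edge $i$, at least one of $a_e,b_e$ is fixed. These triples are therefore an \emph{affine} function of the uniform vector $\zeta=(\beta_{<i},\alpha_{>i})\in[0,1]^{2N-2}$. This function is the same for $M$ and $M_i$.

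For an outcome $o$ and $\omega\in[0,2]^6$, let $L_o(\omega)$ be the probability over $\zeta$ that $\tau=o$ when the two triples of edge $i$ are set to $\omega$. This is the volume of a section of a convex set. By the Brunn--Minkowski inequality, $L_o^{1/(2N-2)}$ is concave on the convex set where the section is nonempty. Hence $\{L_o>\lambda\}$ is convex for every $\lambda\ge0$.

Let $\omega,\omega'$ now denote the random triples of edge $i$ under $\D_M,\D_{M_i}$. The conditional probabilities of outcome $o$ are $\nu_o=\E L_o(\omega)$ and $\nu'_o=\E L_o(\omega')$. Put $\Lambda=\delta^{-1/4}$. Apply Lemma~\ref{lem:erode} to $\{L_o>\lambda\}$ and integrate over $0\le\lambda\le\Lambda\nu_o$:
\[
\nu'_o\ge\E\min\{L_o(\omega),\Lambda\nu_o\}-8\sqrt\delta\,\Lambda\nu_o .
\]
Consequently
\[
\nu_o-\nu'_o\le\E\big[L_o(\omega)\mathbf 1\{L_o(\omega)>\Lambda\nu_o\}\big]+8\delta^{1/4}\nu_o .
\]
Sum over the outcomes with $\nu_o>\nu'_o$. Then average over $Z_i$, which has the same law in both cases. With $\Gamma=L_\tau(\omega)/\nu_\tau$, a random variable under $\D_M$, we obtain
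\[
\TV\big(\tau(\D_M),\tau(\D_{M_i})\big)\le\Pr[\Gamma>\Lambda]+8\delta^{1/4}.
\]
By definition, $\E\log\Gamma=I_i$ and $\E[1/\Gamma]\le1$. Since $\max\{0,\log(1/\Gamma)\}\le1/\Gamma$, we have $\E\max\{0,\log\Gamma\}\le I_i+1$. Markov's inequality gives $\Pr[\Gamma>\Lambda]\le4(I_i+1)/\log(1/\delta)$. Average over $i$ and apply \eqref{eq:info}.
\end{proof}

\begin{corollary}\label{cor:hard}
Let $\delta\le2^{-100}$, let $M$ be a uniformly random full matching, and let $w\sim\D_M$. If some function of a convex summary $\tau(w)$ of $\kappa$ bits equals $u^*(M)$ with probability at least $2/3$, then $\kappa\ge\frac1{64}N\log(1/\delta)$.
\end{corollary}

\begin{proof}
Delete a uniformly random edge of $M$ to get $M'$. Given $M'$, each of its two unmatched pigeons is equally likely to be $u^*(M)$. So if $w$ is drawn from $\D_{M'}$ instead, the same function equals $u^*(M)$ with probability at most $1/2$. By Lemma~\ref{lem:insens},
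\[
\frac16\le8\delta^{1/4}+\frac4{\log(1/\delta)}+\frac{8\kappa}{N\log(1/\delta)}\le\frac1{24}+\frac{8\kappa}{N\log(1/\delta)}.\qedhere
\]
\end{proof}

\subsection{From Matchings to Vector Fields}\label{sec:field}

Let $\sigma(r)=\max\{0,\min\{1,r\}\}$. For a full matching $M$ with $u^*=u^*(M)$, define on the rectangle $[0,N]\times[0,N+1]$
\begin{align*}
\Psi(s,t)&=\sum_{(u,v)\in M}\sigma(\min\{t-u,\,s-v\}),\\
\Phi(s,t)&=\Psi(s,t)-\min\{s,t\}-\tfrac12\sigma(\min\{s-N+1,\,t-N\})+\tfrac18,\\
F(s,t)&=\big(\cos2\pi\Phi(s,t),\ \sin2\pi\Phi(s,t)\big).
\end{align*}
The function $\Psi$ is a smoothed count of the edges below and to the left of $(s,t)$. Only its value modulo 1 affects $F$, and we will see that this depends on just two pointers.

\begin{definition}[Stationary Point]
A point of the rectangle is \emph{stationary} if the following holds for $l=1,2$. If $F_l>1/4$, then coordinate $l$ has its largest possible value. If $F_l<-1/4$, then coordinate $l$ is zero.
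\end{definition}

\begin{lemma}\label{lem:field}
The field $F$ has the following properties.
\begin{enumerate}
\item[(a)] Each coordinate of $F$ is $22$-Lipschitz in the maximum norm.
\item[(b)] If $s<N$, $t<N+1$, $u=\lfloor t\rfloor$ and $v=\lfloor s\rfloor$, then $\Phi(s,t)$ is congruent modulo 1 to
\begin{equation}\label{eq:local}
\begin{split}
\phi={}&\sigma(\min\{t-u,\,s-\pi(u)\})+\sigma(\min\{s-v,\,u-\pi(v)\})\\
&-\min\{s,t\}+\min\{u,v\}-\tfrac12\sigma(\min\{s-N+1,\,t-N\})+\tfrac18,
\end{split}
\end{equation}
where $u$ is read as a pigeon and $v$ as a hole. Moreover $\phi\in[-2,3]$.
\item[(c)] Every stationary point has $t\in[u^*+0.01,\,u^*+0.99]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each pigeon occurs in at most one term of $\Psi$. Replacing $t$ by $t'$ therefore changes $\Psi$ by at most $\sum_u|\sigma(t-u)-\sigma(t'-u)|=|t-t'|$, and likewise for $s$. So $\Phi$ is $3.5$-Lipschitz, and $7\pi<22$.

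(b) An edge $(u',v')$ contributes 0 to $\Psi$ if $u'>u$ or $v'>v$. It contributes 1 if $u'<u$ and $v'<v$. The edge at pigeon $u$ contributes the first term of \eqref{eq:local}; if there is no such edge, that term vanishes since $\pi(u)=N$. The only remaining case is an edge at hole $v$ with $\pi(v)<u$, which contributes $s-v$. This is the second term. Finally, $\min\{u,v\}$ is the integer part of $\min\{s,t\}$.

(c) Since $F$ is a unit vector, no interior point is stationary. On the left and bottom sides, $\Phi=1/8$ and $F=(1,1)/\sqrt2$, so no point there is stationary.

On the top side, $\Psi=s$ because all holes are matched. Thus $\Phi=\frac18-\frac12\sigma(s-N+1)\in[-\frac38,\frac18]$ and $F_2<0.71$. A stationary point with $0<s<N$ would have $|F_1|\le1/4$ and $F_2\ge-1/4$, hence $F_2>0.96$, which is impossible. At the top right corner $F=-(1,1)/\sqrt2$, so that corner is not stationary either.

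On the right side, $\Psi=t-\sigma(t-u^*)$ and $\min\{N,t\}=t-\sigma(t-N)$. Thus
\[
\Phi=\tfrac18+\tfrac12\sigma(t-N)-\sigma(t-u^*).
\]
For $t\notin(u^*,u^*+1)$, this lies in $[\frac18,\frac58]$ modulo 1, so $F_1<0.71$. A stationary point with $0<t<N+1$ must have $F_1>0.96$. The claim now follows from (a).
\end{proof}

\subsection{From Vector Fields to Circuits}\label{sec:circuit}

\begin{definition}[Circuit]
A \emph{circuit} has variables $\xi_1,\dots,\xi_k$. Each variable $\xi_h$ is the output of a \emph{gate}, which consists of an affine function $r_h(\xi)$, its \emph{selector}, and affine functions $g_{h,0}(\xi),\dots,g_{h,q_h-1}(\xi)$, its \emph{branches}. Cycles are allowed. For $0<\eta\le1/2$, a point $\xi\in[0,1+\eta]^k$ is an \emph{$\eta$-solution} if for all $h$ and $0\le j<q_h$,
\[
r_h(\xi)\in[j+\eta,\,j+1-\eta]\quad\Longrightarrow\quad|\xi_h-\sigma(g_{h,j}(\xi))|\le\eta.
\]
A \emph{plain} gate has one branch and the constant selector $1/2$. The circuit is \emph{$R$-bounded} if $k\le R$, all $q_h\le R$, and all selectors and branches have absolute value at most $R$ on $[0,k]^k$.
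\end{definition}

Variables will cost rows and branches will cost columns. A gate with $q$ branches, each reading $p$ variables, can store $pq$ numbers as coefficients. This is the source of the factor $mn$.

\begin{lemma}\label{lem:circuit}
There is an absolute constant $C_1\ge100$ with the following property. Let $2\le p\le q$ be integers, $N=pq-1$ and $\delta\le N^{-C_1}$. There is a family of $\delta^{-2}$-bounded circuits $\mathcal C_w$, for $w\in\W$, such that:
\begin{enumerate}
\item[(a)] $k\le C_1p$ and $\sum_hq_h\le C_1q$;
\item[(b)] only the branches of $600$ fixed gates depend on $w$, and their coefficients are affine in $w$;
\item[(c)] if $M$ is full and $w$ is in the support of $\D_M$, then every $\delta^2$-solution satisfies
\[
(N+1)\xi_2\in[u^*(M)+0.005,\ u^*(M)+0.995].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\eta=\delta^2$ and $\mu=10^{-6}$. The constants in $O(\cdot)$ below do not depend on $C_1$. Since $N\ge3$, a large $C_1$ makes any error of size $N^{O(1)}\delta$ as small as we wish. All named quantities are affine functions of the variables, and affine combinations need no gates. The stated values refer to an $\eta$-solution with $w$ as in (c).

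\emph{Reading a pointer.} Let $t\in(0,N+1)$ be a quantity at distance at least $\mu/3$ from the integers. Write $u=\lfloor t\rfloor=jp+i$ with $0\le j<q$ and $0\le i<p$. Below, $j'$ ranges over $0,\dots,q-1$ and $i'$ over $0,\dots,p-1$.
\begin{enumerate}
\item Take a gate with selector $t/p$ and constant branches $j'/q$. Its output times $pq$ is a quantity $J=jp\pm pq\eta$.
\item Take a gate with selector $t-J$ and constant branches $i'/p$. Its output times $p$ is a quantity $J'=i\pm p\eta$. Thus $J+J'=u\pm O(N\eta)$.
\item Using $p+1$ plain gates, form $\chi_{i'}\approx\sigma(J'-i'+1)-\sigma(J'-i')$. Then $\chi_{i'}=\mathbf 1\{i'=i\}\pm O(p\eta)$.
\item Take two gates with selector $t/p$, with branches $\sum_{i'}b_{j'p+i'}\chi_{i'}$ and $\frac12\sum_{i'}c_{j'p+i'}\chi_{i'}$ respectively. They give quantities $\tilde b=b_u\pm O(p^2\eta)$ and, after doubling, $\tilde c=c_u\pm O(p^2\eta)$.
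\item Using $p$ plain gates, form $\psi_{i'}\approx\sigma(\tilde b+\chi_{i'}-1)$. Then $\psi_{i'}=b_u\mathbf 1\{i'=i\}\pm O(p^2\eta)$.
\item Take a gate with selector $t/p$ and branches $\sum_{i'}a_{j'p+i'}\psi_{i'}$. Its output is $\tilde d=a_ub_u\pm O(p^3\eta)$.
\end{enumerate}
The selectors $t/p$ and $t-J$ are at distance at least $\mu/(3p)$ and $\mu/3-pq\eta$ from the integers. Both exceed $\eta$, so the intended branches apply. It follows that
\[
(N/\delta)(\tilde c-\tilde d)=\pi(u)\pm O(N^4\delta).
\]
Only the three gates in steps 4 and 6 involve $w$, and their coefficients are linear in $w$. The same construction reads $v=\lfloor s\rfloor$ and $\pi(v)$ from the triples of the holes, with zero coefficients for the missing hole $N$.

\emph{Evaluating the field.} Call $(s,t)$ \emph{good} if it lies in the rectangle and both coordinates are at distance at least $\mu/3$ from the integers. Fix piecewise linear functions that approximate $\cos2\pi\phi$ and $\sin2\pi\phi$ within $0.005$ on $[-2,3]$. Composing them with \eqref{eq:local} gives expressions of constant size in $s,t,u,v,\pi(u),\pi(v),N$. They use only affine combinations and the operation $\ell\mapsto\max\{0,\ell\}$. At a good point all intermediate values are bounded by some $L=O(N)$, so $\max\{0,\ell\}=L\sigma(\ell/L)$ takes one plain gate.

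Store each final value $f$ in a plain gate with branch $(1+f)/2$, and rescale its output. We obtain a pair $\tilde F$ within $0.01$ of $F(s,t)$ in each coordinate when $(s,t)$ is good. In every case $\tilde F\in[-1,1+2\eta]^2$.

\emph{Closing the loop.} Make 100 copies of this construction, with inputs
\[
(s_l,t_l)=\big((N-10^{-3})\xi_1+l\mu,\ (N+1-10^{-3})\xi_2+l\mu\big),\qquad l=1,\dots,100.
\]
Let $\bar F$ be the average of their outputs. Give $\xi_1$ and $\xi_2$ plain gates with branches $\xi_1+\bar F_1$ and $\xi_2+\bar F_2$. The circuit has $O(p)$ gates, of which $O(1)$ are not plain. This proves (a), and (b) holds by construction. For all $w\in\W$, its selectors and branches are bounded by $N^{O(1)}/\delta\le\delta^{-2}$ on $[0,k]^k$.

For (c), round each of $\xi_1,\xi_2$ to 0 if it is at most $\eta$, and to 1 if it is at least $1-\eta$. Otherwise leave it unchanged. Multiply by $N$ and $N+1$ respectively to get a point $(s,t)$. All the $(s_l,t_l)$ lie in the rectangle, within $0.002$ of $(s,t)$. At most one $s_l$ and one $t_l$ are within $\mu/3$ of an integer, so at least 98 of the inputs are good. By Lemma~\ref{lem:field}(a),
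\[
\|\bar F-F(s,t)\|_\infty\le0.01+22\cdot0.002+\tfrac2{100}\cdot2.1<\tfrac18.
\]
If $F_1(s,t)>1/4$, the gate for $\xi_1$ gives $\xi_1\ge\min\{1,\xi_1+1/8\}-\eta$. This forces $\xi_1\ge1-\eta$, so $s=N$. If $F_1(s,t)<-1/4$, it gives $\xi_1\le\max\{0,\xi_1-1/8\}+\eta$, which forces $s=0$. The same holds in the second coordinate. Hence $(s,t)$ is stationary. Since $|t-(N+1)\xi_2|\le(N+1)\eta\le0.005$, Lemma~\ref{lem:field}(c) completes the proof.
\end{proof}

\subsection{From Circuits to Games}\label{sec:game}

Fix an $R$-bounded circuit and $\eta\le1/2$, and put $\theta=\eta/(100R^3)$. The game has rows $(h,\pm)$ and columns $(h,j,\pm)$, for $1\le h\le k$ and $0\le j<q_h$. For mixed strategies $x,y$, write
\[
\xi_h=kx_{h,+},\qquad X_h=x_{h,+}+x_{h,-},\qquad Y_h^\pm=\sum_jy_{h,j,\pm},\qquad Y_h=Y_h^++Y_h^-.
\]
With $f_j(r)=jr-j(j+1)/2$, the expected payoffs are
\begin{align*}
\text{row }(h,\pm):&\qquad Y_h+\theta Y_h^\pm,\\
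\text{column }(h,j,\pm):&\qquad-X_h+\theta f_j(r_h(\xi))\pm\theta^2\big(g_{h,j}(\xi)-\xi_h\big).
\end{align*}
These are affine in the opponent's mixed strategy, so they define a bimatrix game. The last column term has absolute value at most $2R\theta^2$, and the last two together at most $2R^2\theta$. All payoffs lie in $[-2,2]$. We normalise them by $z\mapsto(z+2)/4$, but calculate with the original values.

The leading terms spread both players' probability over the gates. Since $f_j(r)-f_{j-1}(r)=r-j$, the middle column term selects a branch. The remaining terms push $\xi_h$ towards the value of that branch.

\begin{lemma}\label{lem:game}
In every $(\theta^3/4)$-WSNE of the normalised game, $\xi$ is an $\eta$-solution.
\end{lemma}

\begin{proof}
Before normalisation, every strategy in use has shortfall at most $\theta^3$. If $X_h>0$, this gives
\[
Y_h\ge\max_{h'}Y_{h'}-\theta-\theta^3\ge1/(2k).
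\]
If $Y_h>0$, it gives $X_h\le\min_{h'}X_{h'}+5R^2\theta$. Apply both facts to an $h$ maximising $X_h$. Then all the $X_h$ are within $5R^2\theta$ of each other, so $|kX_h-1|\le\eta$ for every $h$. Hence $\xi\in[0,1+\eta]^k$, all $X_h$ are positive, and all $Y_h\ge1/(2k)$.

Suppose $r_h(\xi)\in[j+\eta,j+1-\eta]$. Then $f_j(r_h(\xi))$ exceeds every other $f_{j'}(r_h(\xi))$ by at least $\eta$. A column $(h,j',\pm)$ with $j'\ne j$ has shortfall at least $\theta\eta-4R\theta^2>\theta^3$ and is unused. Put $g=g_{h,j}(\xi)$.

If $\xi_h<\sigma(g)-\eta$, then $\sigma(g)>0$ and so $g-\xi_h>\eta$. Column $(h,j,-)$ has shortfall at least $2\theta^2\eta>\theta^3$, so $Y_h^-=0$. Row $(h,-)$ then has shortfall at least $\theta/(2k)>\theta^3$. Thus $\xi_h=kX_h\ge1-\eta$, a contradiction.

If $\xi_h>\sigma(g)+\eta$, then $\sigma(g)<1$ and so $\xi_h-g>\eta$. The same argument gives $Y_h^+=0$ and then $\xi_h=0$, again a contradiction.
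\end{proof}

Let $G_w$ be the normalised game built from $\mathcal C_w$ with $\eta=\delta^2$ and $R=\delta^{-2}$, so that $\theta=\delta^8/100$.

\begin{lemma}\label{lem:answers}
For any fixed query, the answer of the strong oracle of $G_w$, as a function of $w\in\W$, is a convex summary of $3601$ bits.
\end{lemma}

\begin{proof}
The row player's payoffs do not depend on $w$, so consider a query $x$ to the column player. Each column's payoff is affine in $w$. The set of $w$ producing a given answer is thus defined by linear equations and strict inequalities, and is convex.

Let $h$ be one of the 600 gates that involve $w$. The number $r=r_h(\xi)$ does not depend on $w$. Let $j^*$ maximise $f_j(r)$ over $0\le j<q_h$. The sequence $f_j(r)$ has second differences $-1$, so $f_j(r)\le f_{j^*}(r)-1$ whenever $|j-j^*|\ge2$. Since $4R\theta^2<\theta$, only columns $(h,j,\pm)$ with $|j-j^*|\le1$ can be best responses. This leaves at most 3600 candidates in these gates, determined by $x$ alone.

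The payoffs of all other columns do not depend on $w$. Those among them with the highest payoff are either all best responses or none is. One further bit therefore specifies the answer.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

By symmetry assume $m\le n$. Take $C=50C_1$ and set
\[
p=\lfloor m/(2C_1)\rfloor,\qquad q=\lfloor n/(2C_1)\rfloor,\qquad N=pq-1,\qquad\delta=\epsilon^{1/50}.
\]
Then $2\le p\le q$, $N=\Omega(mn)$ and $\delta\le N^{-C_1}\le2^{-100}$. The games $G_w$ have at most $m$ rows and $n$ columns. We reach the exact size by duplicating strategies. Queries and approximate equilibria translate back by adding up the probabilities of copies, so we may assume that the algorithm runs on $G_w$ itself.

Let $M$ be full, let $w$ be in the support of $\D_M$, and let $(x,y)$ be an $\epsilon$-NE of $G_w$. Each player puts probability at most $\sqrt\epsilon$ on strategies with shortfall above $\sqrt\epsilon$. Move this probability to a best response. The expected payoff of each pure strategy changes by at most $\sqrt\epsilon$, so the new profile is a $3\sqrt\epsilon$-WSNE. As $3\sqrt\epsilon=3\delta^{25}\le\theta^3/4$, Lemmas~\ref{lem:game} and~\ref{lem:circuit}(c) apply to it. The move changed $(N+1)\xi_2$ by at most $(N+1)k\sqrt\epsilon<0.005$. Hence the original profile satisfies
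\[
u^*(M)=\lfloor(N+1)k\,x_{2,+}\rfloor.
\]

Now draw a uniformly random full matching $M$ and $w\sim\D_M$. The algorithm's output determines $u^*(M)$ by this formula with probability at least $2/3$. Fix its random choices so that this remains true. Each query is then determined by the earlier answers. By Lemma~\ref{lem:answers}, there are at most $2^{3601T}$ sequences of answers, and the $w$ producing each sequence form an intersection of convex sets. So the sequence of answers is a convex summary of $3601T$ bits. Corollary~\ref{cor:hard} yields
\[
T\ge\frac{N\log(1/\delta)}{64\cdot3601}=\Omega\big(mn\log(1/\epsilon)\big).\tag*{$\square$}
\]

\begin{corollary}
For $m,n\ge C$ and $\epsilon\le(mn)^{-C}$, the best response query complexity of $m\times n$ games is $\Theta(mn\log(1/\epsilon))$. This holds for both $\epsilon$-WSNE and $\epsilon$-NE, for deterministic and randomised algorithms, and for adversarial and strong oracles.
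\end{corollary}

\section{Multiplayer Games}

With three or more players, best response regions need not be convex, and \cite{GM} queries a net whose size is polynomial in $1/\epsilon$. Algorithm 2 only needs expected payoffs to be linear in the unknown entries, which remains true.

Consider a finite game with $n$ players. Say that it has \emph{$d$ parameters per player} if player $l$ receives $\langle\vartheta_l,\varphi_l(a)\rangle$ at each pure profile $a$. Here $\vartheta_l\in[0,1]^d$ is unknown, and $\varphi_l(a)\in\R^d$ is known with $\|\varphi_l(a)\|_1\le1$. We extend $\varphi_l$ to mixed profiles by taking expectations. A query names a player and mixed strategies for the others.

\begin{theorem}\label{thm:multi}
In an $n$-player game with $d$ parameters per player, an $\epsilon$-WSNE can be found with $O(n^2d\log(d/\epsilon))$ adversarial best response queries. In particular, $O(n^2k^n\log(k^n/\epsilon))$ queries suffice for any game with $k$ actions per player and payoffs in $[0,1]$.
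\end{theorem}

\begin{proof}
Keep a body $W_l\subseteq[0,1]^d$ for each player, and put $\rho=\epsilon/(8d)$. In each round, take a Nash equilibrium $x$ of the game given by the centroids, and query a best response $i_l^*$ for every player. For each action $i$ in the support of $x_l$, form the function
\[
\vartheta\mapsto\big\langle\vartheta,\ \varphi_l(i_l^*,x_{-l})-\varphi_l(i,x_{-l})\big\rangle
\]
on $W_l$. Stop or cut as in step 4 of Algorithm 2. Each function is nonpositive at the centroid, equals the true shortfall at $\vartheta_l$, and is 2-Lipschitz in the maximum norm. As in Theorem~\ref{thm:upper}, the output is correct and each body is cut at most $5.5\,d\ln(8d/\epsilon)$ times. There are $n$ bodies, and a round costs $n$ queries. For the last claim, let $\varphi_l(a)$ be the indicator vector of $a$.
\end{proof}

For example, a graphical game on a known graph of degree $D$ has $d=k^{D+1}$, so the bound is polynomial when $D$ is constant.

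\section{Conclusion and Future Directions}

We have determined the best response query complexity of bimatrix games up to a constant factor, when $\min(m,n)\ge C$ and $\epsilon$ is polynomially small. Learning all the best response regions can be exponentially more expensive.

The constant $C$ is large, and our lower bound says nothing when one player has only a few strategies. It also leaves moderate $\epsilon$ open. For square games with adversarial oracles, combining our results with \cite{GR} gives $n^{2\pm o(1)}\log(1/\epsilon)$ for all $\epsilon$ below some constant, because $\log(1/\epsilon)=O(\log n)$ outside the range of Theorem~\ref{thm:lower}. We do not know the corresponding bound for very unbalanced games. Other open questions are whether Theorem~\ref{thm:multi} is tight for a fixed number of players greater than two, and what the exact exponents are for $\epsilon$-close labellings.

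\end{document}
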